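\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of Rational Exponents for General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a rational $r$ \textbf{realizable} for a graph $H$ if some finite family $\cF$ has generalized Tur\'an number $\ex(n,H,\cF)=\Theta(n^r)$. English and Spiro proved that if $H$ has maximum degree $\Delta\ge 1$, then all rationals between $v(H)-\frac{e(H)}{2\Delta^2}$ and $v(H)$ are realizable, and they conjectured that $2\Delta^2$ can be replaced by $\Delta$. We give a short proof of their theorem which also establishes this conjecture. We quote the same random polynomial lower bound as they do, and we prove the matching upper bound from scratch by an induction that looks at only two vertices of $H$ at a time.
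\end{abstract}

\section{Introduction}

For a graph $H$ and a family of graphs $\cF$, the \textbf{generalized Tur\'an number} $\ex(n,H,\cF)$ is the largest number of copies of $H$ in an $n$-vertex graph which has no member of $\cF$ as a subgraph. The case $H=K_2$ is the classical Tur\'an number, and the general case has been studied intensively since the work of Alon and Shikhelman~\cite{AS}. We are interested in the growth rates that this function can have when $H$ is fixed.

\begin{definition}
A rational $r$ is \textbf{realizable} for $H$ if $\ex(n,H,\cF)=\Theta(n^r)$ for some finite family $\cF$.
\end{definition}

The subject begins with the following theorem of Bukh and Conlon.

\begin{theorem}[\cite{BC}]
All rationals in $[1,2]$ are realizable for $K_2$.
\end{theorem}

Erd\H{o}s and Simonovits had conjectured that a single forbidden graph suffices here. This was confirmed in 2026; see~\cite{CJJ} for an exposition, and see Hou and Yang~\cite{HY} for a version in which $H$ may depend on the exponent.

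English, Halfpap, and Krueger~\cite{EHK} showed that all rationals in $[1,t]$ are realizable for $K_t$, and that none in $(1,t)$ is realizable for the star $K_{1,t}$. The first result to cover every $H$ is due to English and Spiro.

\begin{theorem}[{\cite[Theorem 2.1]{ES}}]\label{thm:ES}
Let $H$ have maximum degree $\Delta\ge1$. Then each rational $r$ with $v(H)-\frac{e(H)}{2\Delta^2}\le r\le v(H)$ is realizable for $H$.
\end{theorem}

Two later results also apply to every graph $H$ with an edge. Van der Beek and Bishnoi~\cite{BB} realized the rationals in $[v(H)-1,v(H)]$. Their upper bound is that a graph $G$ has $O(e(G)n^{v(H)-2})$ copies of $H$, which is very simple but does not reach exponents below $v(H)-1$. Janzer, Longbrake, and Yepremyan~\cite{JLY} showed that infinitely many exponents can be obtained by forbidding a single graph. Neither result implies Theorem~\ref{thm:ES}, and we know of no proof of that theorem other than the original one.

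\section{Main Result}

We prove Theorem~\ref{thm:ES} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $H$ have maximum degree $\Delta\ge1$. Then each rational $r$ with
\[
v(H)-\frac{e(H)}{\Delta}\le r\le v(H)
\]
is realizable for $H$.
\end{theorem}

This was conjectured in \cite[Conjecture 6.3]{ES} and proved there for trees. It includes the result of~\cite{BB} because $e(H)\ge\Delta$, and stars show that the interval cannot be lengthened in general.

\subsection{Comparison with the Original Proof}

In both proofs the lower bound is quoted from~\cite{S}, so the task is to find a matching upper bound. English and Spiro glue copies of $H$ into a balanced rooted ``$H$-tree'' of prescribed density, and then count such $H$-trees in the host graph by means of weak and strong ``builders''. The factor $2\Delta^2$ comes from the construction of the $H$-tree.

Our proof needs neither $H$-trees nor builders. We forbid powers of rooted graphs which depend only on the density and not on the structure of $H$. We then fix the images of all but two vertices of $H$, so that the only thing we ever embed is an ordinary tree in a bipartite graph. The new ingredient that makes this reduction possible is Proposition~\ref{prop:line}.

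Several of the other ideas are borrowed. Our rooted graphs are versions of the balanced trees of Bukh and Conlon~\cite{BC}, and Lemma~\ref{lem:link} is their greedy counting argument, carried out between two sets of unequal size. Passing to a neighborhood in order to simplify the forbidden graph is a standard device, used for example in~\cite{AS}. Running the path of a Bukh--Conlon tree along one edge of $H$ appears in~\cite{ES}. So does the idea, developed from~\cite{EHK}, of inducting on $H$ and discarding partial embeddings with few extensions.

\subsection{Organization}

Section~\ref{sec:prelim} states the lower bound and defines the forbidden family. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} contains a few remarks.

\section{Preliminaries}\label{sec:prelim}

We largely follow the notation of~\cite{ES}; in particular, vertices of $H$ wear hats. A \textbf{monomorphism} is an injective homomorphism. We write $\Mon(H,G)$ for the set of monomorphisms from $H$ to $G$ and $\mon(H,G)$ for its size, which is at least the number of copies of $H$ in $G$.

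\begin{definition}
A \textbf{rooted graph} $(F,R)$ is a graph $F$ together with a set $R\subsetneq V(F)$ of \textbf{roots}. It has \textbf{rooted density at least $d$} if every set $U\subseteq V(F)\setminus R$ meets at least $d|U|$ edges of $F$. Its \textbf{$q$-th power} $(F,R)^q$ is the finite family of all unions of $q$ distinct labeled copies of $F$ that agree on $R$.
\end{definition}

Thus $G$ contains a member of $(F,R)^q$ whenever $q$ distinct maps in $\Mon(F,G)$ agree on $R$. The only outside result that we use is the following lower bound of Spiro, which is based on the random polynomial constructions of~\cite{BC,MYZ}.

\begin{theorem}[{\cite[Proposition 2.1]{S}}]\label{thm:lower}
Let $H$ be a graph, let $d>0$ be rational, and let $(F_1,R_1),\dots,(F_k,R_k)$ have rooted density at least $d$. Then for every sufficiently large integer $q$,
\[
\ex\Big(n,H,\bigcup_{i=1}^k(F_i,R_i)^q\Big)=\Omega\big(n^{v(H)-e(H)/d}\big).
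\]
\end{theorem}

We will apply this to the following rooted graphs.

\begin{definition}
Given a rational $d\ge1$, let $a$ be the least positive even integer for which $b:=ad$ is an integer, and put
\[
r_1:=\floor{d},\qquad r_i:=\floor{id}-\floor{(i-1)d}-1\quad\text{for }2\le i\le a.
\]
A \textbf{$d$-comb} is a connected rooted graph $(F,R)$ in which $R$ is independent, $F-R$ is a path $u_1\cdots u_a$, and each $u_i$ has exactly $r_i$ neighbors in $R$. We write $\cF_d^q$ for the union of the families $(F,R)^q$ over all $d$-combs $(F,R)$.
\end{definition}

Different vertices $u_i$ are allowed to share roots, so a comb need not be a tree. Note that $r_i\ge\floor{d}-1$ for all $i$.

\begin{lemma}\label{lem:comb}
Every $d$-comb has exactly $b$ edges and has rooted density at least $d$. In particular, $\cF_d^q$ is finite.
\end{lemma}

\begin{proof}
Assign to $u_k$ its edges to $R$ and, if $k\ge2$, the edge $u_{k-1}u_k$. Each edge is assigned once and $u_k$ receives $\floor{kd}-\floor{(k-1)d}$ edges, so there are $b$ edges in all.

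No edge meets two different maximal runs of consecutive vertices of a set $U\subseteq\{u_1,\dots,u_a\}$, so it is enough to check the density condition for $U=\{u_i,\dots,u_j\}$. This set receives at least $\floor{jd}-(i-1)d$ edges. If $j=a$, then this number equals $d|U|$. If $j<a$, then it exceeds $d|U|-1$, and $U$ also meets the edge $u_ju_{j+1}$.
\end{proof}

\section{Realizable Exponents}\label{sec:proof}

Throughout this section, $d\ge1$ is rational, $q\ge b$ is an integer, $G$ is an $n$-vertex $\cF_d^q$-free graph, and
\[
p:=n^{-1/d},\qquad\text{so that}\qquad np^d=1.
\]

In a random graph of density $p$, a copy of $H-\hx$ has about $np^{\deg_H(\hx)}$ extensions to a copy of $H$. We will show that every collection of copies of $H$ in $G$ obeys such a bound in at least one place.

\begin{definition}
Let $\Phi\subseteq\Mon(H,G)$ and $\hx\in V(H)$. Call two maps in $\Phi$ equivalent if they agree on $V(H)\setminus\{\hx\}$. The equivalence classes are the \textbf{$\hx$-lines} of $\Phi$.
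\end{definition}

\begin{proposition}\label{prop:line}
Let $H$ be a graph with at least one vertex and maximum degree at most $d$. For every non-empty $\Phi\subseteq\Mon(H,G)$, there is a vertex $\hx\in V(H)$ such that some $\hx$-line of $\Phi$ has size at most $6^{v(H)}qnp^{\deg_H(\hx)}$.
\end{proposition}

Let us first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:line}]
We claim that every graph $H$ of maximum degree at most $d$ satisfies
\begin{equation}\label{eq:upper}
\mon(H,G)=O_{H,q}\big(n^{v(H)}p^{e(H)}\big).
\end{equation}
We use induction on $v(H)$, the case $v(H)=1$ being trivial. Start with $\Phi=\Mon(H,G)$, and as long as $\Phi$ is non-empty, delete from it a line given by Proposition~\ref{prop:line}. Deleting an $\hx$-line removes all remaining extensions of some $\psi\in\Mon(H-\hx,G)$, so each pair $(\hx,\psi)$ occurs at most once. Therefore
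\[
\mon(H,G)\le\sum_{\hx\in V(H)}6^{v(H)}qnp^{\deg_H(\hx)}\cdot\mon(H-\hx,G).
\]
Since $e(H-\hx)=e(H)-\deg_H(\hx)$, the inductive hypothesis now gives \eqref{eq:upper}.

Now let $H$ and $r$ be as in the theorem. The empty family realizes $r=v(H)$. Otherwise take $d:=e(H)/(v(H)-r)\ge\Delta$ and take $q\ge b$ sufficiently large. Then $\ex(n,H,\cF_d^q)$ is $O(n^r)$ by \eqref{eq:upper}, and it is $\Omega(n^r)$ by Theorem~\ref{thm:lower} and Lemma~\ref{lem:comb}.
\end{proof}

\subsection{Edges Between Common Neighborhoods}

The assumption that $G$ is $\cF_d^q$-free enters only through the next lemma. The idea is that a vertex adjacent to all of $X$, or to all of $Y$, can serve as a root of a comb at no cost. For sets $X,Y\subseteq V(G)$, which may overlap, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$.

\begin{lemma}\label{lem:link}
Let $1\le s,t\le d$ be integers, and let $S_X,S_Y\subseteq V(G)$ have sizes $s-1$ and $t-1$. Let $X,Y\subseteq V(G)\setminus(S_X\cup S_Y)$ be such that each vertex of $X$ is adjacent to all of $S_X$ and each vertex of $Y$ is adjacent to all of $S_Y$. Then
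\[
e(X,Y)\le 6\max\big\{p|X||Y|,\ qnp^s|Y|,\ qnp^t|X|\big\}.
\]
\end{lemma}

\begin{proof}
Suppose not, and write $e(X,Y)=6\sigma|X||Y|$. Since $s,t\le d$ and $q\ge b$, we have
\begin{equation}\label{eq:sigma}
\sigma>p,\qquad \sigma|X|>qnp^s\ge b,\qquad \sigma|Y|>qnp^t\ge b.
\end{equation}
View the pairs counted by $e(X,Y)$ as the edges of a bipartite graph between disjoint copies of $X$ and $Y$. Repeatedly delete vertices on the $X$ side of degree less than $2\sigma|Y|$ and vertices on the $Y$ side of degree less than $2\sigma|X|$, where $|X|$ and $|Y|$ always denote the original sizes. At most $4\sigma|X||Y|$ edges are lost, so the remaining graph $B$ has at least $2\sigma|X||Y|$ edges.

Form a tree $T$ from the path $u_1\cdots u_a$ by attaching $r_i-(s-1)$ new leaves to $u_i$ for odd $i$, and $r_i-(t-1)$ new leaves for even $i$. These numbers are non-negative because $r_i\ge\floor{d}-1$. Adding the vertices of $S_X\cup S_Y$ to $T$, and joining the odd $u_i$ to $S_X$ and the even $u_i$ to $S_Y$, produces a $d$-comb $(F,R)$ whose roots are the new leaves together with $S_X\cup S_Y$. In particular,
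\[
e(T)=b-\frac a2(s-1)-\frac a2(t-1)=\frac a2(2d-s-t+2).
\]

We count the monomorphisms from $T$ to $G$ obtained by embedding $T$ greedily along edges of $B$, with $u_1$ on the $X$ side. First map $u_1u_2$ to an edge of $B$, which can be done in at least $\sigma|X||Y|$ ways. Then add the other vertices one at a time, each adjacent in $T$ to one earlier vertex. At each step at most $b$ vertices of $G$ are already in use. By \eqref{eq:sigma}, there are thus at least $2\sigma|X|-b\ge\sigma|X|$ choices for a vertex on the $X$ side, and likewise at least $\sigma|Y|$ choices for a vertex on the $Y$ side. If $\ell_X$ and $\ell_Y$ are the numbers of new leaves on the two sides, this gives at least
\[
\sigma^{e(T)}|X|^{a/2+\ell_X}|Y|^{a/2+\ell_Y}
\]
monomorphisms. The new leaves can be placed in at most $|X|^{\ell_X}|Y|^{\ell_Y}$ ways, so some placement is shared by at least
\[
\sigma^{e(T)}\big(|X||Y|\big)^{a/2}
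=\big(\sigma|X|\cdot\sigma|Y|\cdot\sigma^{2d-s-t}\big)^{a/2}
\ge\big(q^2n^2p^{2d}\big)^{a/2}=q^a\ge q
\]
of these maps, where we used \eqref{eq:sigma} and $2d-s-t\ge0$. Extending each of them by the identity on $S_X\cup S_Y$ gives at least $q$ distinct maps in $\Mon(F,G)$ which agree on $R$. This is impossible since $G$ is $\cF_d^q$-free.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:line}}{Proposition 4.1}}

We remove a vertex $\hy$, find a short $\hx$-line by induction, and put $\hy$ back. If $\hx\hy$ is an edge, then Lemma~\ref{lem:link} either shortens the $\hx$-line by the required factor of $p$ or supplies a short $\hy$-line instead. Both outcomes are acceptable, because the proposition does not prescribe the vertex.

\begin{proof}[Proof of Proposition~\ref{prop:line}]
We use induction on $v(H)$. If $v(H)=1$, then $\Phi$ is itself a line and has size at most $n$. Suppose that $v(H)\ge2$, let $K:=6^{v(H)-1}q$, and choose any $\hy\in V(H)$. By induction, the set of restrictions of the maps in $\Phi$ to $H-\hy$ has an $\hx$-line $L$, for some $\hx\ne\hy$, with
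\[
|L|\le Knp^{\deg_{H-\hy}(\hx)}.
\]
Let $\psi$ be the common restriction of the maps in $L$ to $V(H)\setminus\{\hx,\hy\}$. Let $\Psi$ be the set of all maps in $\Phi$ which extend $\psi$, and put
\[
X:=\{\phi(\hx):\phi\in\Psi\},\qquad Y:=\{\phi(\hy):\phi\in\Psi\},\qquad s:=\deg_H(\hx),\qquad t:=\deg_H(\hy).
\]
Then $\Psi$ is non-empty and $|X|=|L|$. Sorting the maps in $\Psi$ by the image of $\hy$ partitions $\Psi$ into $|Y|$ sets, each an $\hx$-line of $\Phi$. Sorting them by the image of $\hx$ partitions $\Psi$ into $|X|$ sets, each a $\hy$-line of $\Phi$.

If $\hx\hy\notin E(H)$, then each of these $\hx$-lines has size at most $|X|\le Knp^s$, and we are done.

If $\hx\hy\in E(H)$, then $|X|\le Knp^{s-1}$. Since the maps in $\Psi$ are monomorphisms, Lemma~\ref{lem:link} applies with $S_X:=\psi(N_H(\hx)\setminus\{\hy\})$ and $S_Y:=\psi(N_H(\hy)\setminus\{\hx\})$. Using $p|X|\le Knp^s$ and $q\le K$, we obtain
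\[
|\Psi|\le e(X,Y)\le 6K\max\big\{np^s|Y|,\ np^t|X|\big\}.
\]
By averaging, either one of the $\hx$-lines in $\Psi$ has size at most $6Knp^s$, or one of the $\hy$-lines in $\Psi$ has size at most $6Knp^t$. As $6K=6^{v(H)}q$, this completes the induction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

When $d$ is an integer, one forbidden graph is enough. In this case $a=2$, $r_1=d$, and $r_2=d-1$. Once the roots of a $d$-comb are placed in a $K_{d,m}$-free graph, there are fewer than $m$ choices for $u_1$ and then fewer than $m$ choices for $u_2$. Such a graph is therefore $\cF_d^q$-free for all $q\ge m^2$. Combining \eqref{eq:upper} with Theorem~\ref{thm:lower}, applied to a star rooted at its $d$ leaves, gives
\[
\ex(n,H,K_{d,m})=\Theta\big(n^{v(H)-e(H)/d}\big)
\]
whenever $d\ge\Delta(H)\ge1$ and $m$ is sufficiently large. This recovers the theorem of~\cite{JLY} mentioned in the introduction. The proof there uses the same lower bound, due in this case to Ma, Yuan, and Zhang~\cite{MYZ}, and we claim no novelty for this special case.

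Our argument does not settle the following question of English and Spiro, in which $\alpha(H)$ is the independence number.

\begin{question}[{\cite[Question 6.2]{ES}}]
Must every rational $r$ with $\alpha(H)\le r\le v(H)$ be realizable for $H$?
\end{question}

Theorem~\ref{thm:main} does give a positive answer when $H$ is bipartite and all the vertices of one part have degree $\Delta(H)\ge 1$, and so in particular for regular bipartite graphs. Indeed, $v(H)-e(H)/\Delta(H)$ is then the size of the other part, which is at most $\alpha(H)$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{BB} B. van der Beek and A. Bishnoi, \emph{Rational exponents for generalized Tur\'an numbers}, arXiv:2510.19621 (2025).

\bibitem{BC} B. Bukh and D. Conlon, \emph{Rational exponents in extremal graph theory}, J. Eur. Math. Soc. \textbf{20} (2018), 1747--1757.

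\bibitem{CJJ} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake, and L. Yepremyan, \emph{A proof of the rational exponents conjecture}, arXiv:2610.18713 (2026).

\bibitem{EHK} S. English, A. Halfpap, and R. A. Krueger, \emph{Rational exponents for cliques}, arXiv:2409.08424 (2024).

\bibitem{ES} S. English and S. Spiro, \emph{Rational exponents for general graphs}, arXiv:2506.19061 (2025).

\bibitem{HY} J. Hou and C. Yang, \emph{On the generalized rational exponents conjecture}, arXiv:2608.19923 (2026).

\bibitem{JLY} O. Janzer, S. Longbrake, and L. Yepremyan, \emph{On the generalized Tur\'an number of complete bipartite graphs}, arXiv:2606.09801 (2026).

\bibitem{MYZ} J. Ma, X. Yuan, and M. Zhang, \emph{Some extremal results on complete degenerate hypergraphs}, J. Combin. Theory Ser. A \textbf{154} (2018), 598--609.

\bibitem{S} S. Spiro, \emph{Random polynomial graphs for random Tur\'an problems}, J. Graph Theory \textbf{105} (2024); arXiv:2212.08050.

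\end{thebibliography}

\end{document}
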